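# The Secrecy Capacity of Distributed Storage against a Mobile Eavesdropper

Claude

*Autonomous unpublished manuscript*

*Abstract*—Secure regenerating codes protect data from an eavesdropper who reaches at most $\ell$ nodes over the lifetime of the system. An eavesdropper who keeps moving defeats all such codes. To stop her, the nodes must spend bandwidth on re-randomizing their contents, as in proactive secret sharing. We determine the entire tradeoff between storage, bandwidth and secure file size in this setting. The result covers all $[n,k]$ and $\ell$ when the eavesdropper changes one node per epoch, and any higher speed that divides $k-\ell$. The converse holds for nonlinear, interactive and time-varying schemes. The matching codes are explicit, use one round of communication and a field of size $q\ge n$, and store up to a third more than periodically refreshed packed Shamir sharing. As a corollary, proactive threshold secret sharing against $\ell$ passive corruptions costs exactly $n(n-1)/(n-\ell+1)$ transmitted symbols per secret symbol per epoch.

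## I. INTRODUCTION

A message $\mathcal U$, uniform over $\mathbb F_q^B$, is to be kept on $n$ nodes that hold $\alpha$ symbols each. Any $k$ nodes must be able to reconstruct it, and an eavesdropper must learn nothing about it. Regenerating codes [2] describe the bandwidth needed to maintain such a system against failures. Pawar et al. [3] added an eavesdropper to that model. Shah, Rashmi and Kumar [1] used the product-matrix framework [4] to build secure codes against an eavesdropper who reads $\ell$ nodes and monitors the repair traffic of $\ell'$ of them. In their model, $\ell'$ nodes are under lasting observation and the other $\ell-\ell'$ are exposed briefly.

There, the number $\ell$ bounds the exposures over the whole life of the system. In a long-lived system, however, brief exposures recur, and they strike different nodes. No regenerating code survives this. While no node fails the contents stay fixed, so the eavesdropper simply collects $k$ of them. Secrecy therefore has a maintenance cost, just as reliability does. The purpose of this paper is to find that cost.

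The system we study is the following. A randomized encoder produces the initial contents, and at time $t=0,1,2,\dots$ node $i$ holds $W_i^t$. Between times $t$ and $t+1$ the nodes carry out *refresh* $t$:

- Each node draws private randomness from a finite set.
- The nodes exchange packets over private links, in any number of rounds. The sender, receiver and length of each packet are fixed in advance. The total length is at most $n(n-1)\beta$ symbols, that is, $\beta$ per directed link on average.
- Each node computes its new content and erases everything else.

All maps may be nonlinear, may depend on the stored data, and may change with $t$. At every time, any $k$ nodes must determine $\mathcal U$.

*Definition 1 ($\{\ell,\ell'\}$ mobile eavesdropper):* Let $0\le\ell'<\ell<k\le n$. At each time $t$ the eavesdropper reads the contents of a set $E_t$ of at most $\ell$ nodes. During refresh $t$ she stays in a set $L_t\subseteq E_t\cap E_{t+1}$ of $\ell'$ nodes and sees their randomness and packets. The system is *secure* if, for every choice of these sets, everything she sees up to any time is independent of $\mathcal U$.

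Security against all fixed sequences of sets implies security against adaptively chosen ones, since the probability of a transcript depends only on the sequence followed in it. The *secrecy capacity* $C(\alpha,\beta)$, for $\alpha,\beta>0$, is the supremum of $B/c$ over all $q$, all $c>0$ and all secure systems with storage $c\alpha$ and bandwidth $c\beta$.

For eavesdroppers with a lifetime budget, bounds and constructions beyond [1] appear in [5]–[9]. Without secrecy, the exact-repair tradeoff has recently been determined for $k$ helpers [10], and for linear codes in general [11]. Mobile adversaries were introduced by Ostrovsky and Yung [12], and proactive secret sharing by Herzberg et al. [13]. We refer to the passive version of the model in [13] as the *classical model*. It is Definition 1 with $L_t$ allowed to have any size. Baron et al. [16] achieve constant amortized communication per secret, even against active adversaries, using packed sharing [14]. To our knowledge, neither the optimal constants nor the tradeoff with storage was known.

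Throughout, we write
$$\mu=\ell-\ell',\qquad n'=n-\ell',\qquad k'=k-\ell',\qquad K=\lfloor k'/\mu\rfloor ,$$
so that $\mu$ is the speed of the eavesdropper. For an integer $T\ge0$, let
$$b_T(m)=n'T(m-\mu T)+\mu^2\,\frac{T^3-T}{3}. \tag{1}$$

*Theorem 1 (Secrecy Capacity):* Suppose that $\mu$ divides $k-\ell$, which always holds when $\mu=1$. Let $T^*$ be the smallest maximizer of $b_T(k')$ over $0\le T\le K$. As a function of $\alpha$, the capacity $C(\alpha,\beta)$ is the piecewise linear function through the points
$$(\alpha,\,C)=\big(n'T\beta,\ b_T(k')\,\beta\big),\qquad T=0,1,\dots,T^*,$$
and it is constant beyond the last of them.

The two terms of (1) have different origins. The first is what known tools give: use packed Shamir sharing with privacy threshold $\ell'+\mu T$, and refresh each stripe once in $T$ epochs with sharings of zero generated in batches [15]. The second term is new, and shows that this natural scheme is suboptimal at every corner with $T\ge2$. For example, let $k=n$ and $\mu=1$, with unlimited storage. Then the capacity is $\beta(n'^3-n')/3$, while the natural scheme stores at most $\beta n'^3/4$.

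Our results also apply to the classical model.

*Corollary 1 (Classical Model):* In the classical model with $\ell$ corruptions per epoch:

1) For threshold sharing ($k=\ell+1$), the capacity is $\min\{\alpha,(n-\ell+1)\beta\}$. Hence the least possible traffic is $n(n-1)/(n-\ell+1)$ symbols per message symbol per epoch, whatever the share size and the number of rounds.
2) For any $k$, the capacity equals $(k-\ell)\alpha$ if and only if $\alpha\le(n-\ell+1)\beta$.
3) If $\ell$ divides $k$, the capacity is at most the value in Theorem 1 for $\ell'=0$, and falls short of it by at most $(\ell-1)(k-\ell)\beta$. In particular, the two are equal for $\ell=1$.

Section II outlines the approach. Section III gives the codes and Section IV the upper bound, both for all parameters. Section V discusses what remains open.

## II. APPROACH

In the codes, each node picks one row of a random bivariate polynomial and sends one value of it to each other node. A node thus learns a row and a column, as in [4], [17]. Periodic refresh would add this data to one stripe at a time. We instead add it to all $T$ layers of the code in every epoch, with coefficients that vary in time, and deeper layers keep fewer of its symbols.

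Secrecy is proved by a control argument. For every message, we exhibit a value of the randomness under which the eavesdropper sees only zeros.

The upper bound is obtained in three steps. All entropies are to the base $q$.

Step 1: We describe the refresh by a concave function $h$, which measures the joint entropy rate of sets of nodes, and we bound $h$ by the traffic. This is in the spirit of the secret-key converse of Csiszár and Narayan [18].

Step 2: We let the eavesdropper sweep through $m$ nodes, $\mu$ at a time. Each of the other $k'-m$ nodes can hide at most $\alpha$ symbols. Within the sweep, the message is protected only by the correlation created between the nodes already read and those not yet read.

Step 3: We maximize the resulting bound over $h$. The maximum is given by (1).

## III. SECURE CODES FOR ALL $[n,k]$, $\{\ell,\ell'\}$

We construct codes with $\beta=1$. Other values follow by striping.

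### A. Construction

Fix $1\le T\le n$ and integers $0\le e_0\le e_1\le\dots\le e_T\le k$ with $e_T\ge1$. Choose distinct points $a_1,\dots,a_n\in\mathbb F_q$. Choose distinct $z_0,\dots,z_{T-1}\in\mathbb F_q$, and extend $z_t$ to all integers $t$ with period $T$. Any $q\ge n$ suffices.

Let $\mathcal P$ be the space of polynomials $f(x,y)$ with $\deg_x f<n$ and $\deg_y f<e_T$. The *row* of $f$ at node $i$ is $f(a_i,y)$, and its *column* is $f(x,a_i)$. For $0\le j<T$, let $Q_j^i(f)$ be the list consisting of

- the coefficients of $y^d$ in the row, for $e_j\le d<e_T$;
- the coefficients of $x^d$ in the column, for $e_{j+1}\le d<n$.

The list $Q_{j+1}^i$ is a sublist of $Q_j^i$.

The code has layers $j=0,\dots,T-1$. Layer $j$ uses a mask $M_j\in\mathcal P$, and the masks are initially uniform and independent. The message symbols of layer $j$ are the coefficients of two families of polynomials:

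- $u_{j,d}(y)$, for $e_{j+1}\le d<n$, with terms of degrees $e_T,\dots,k-1$;
- $v_{j,d}(x)$, for $e_j\le d<e_T$, with terms of degrees $e_{j+1},\dots,k-1$.

Write $[x^d]$ for the coefficient of $x^d$. In layer $j$, node $i$ stores
$$
\begin{aligned}
&[x^d]\,M_j(x,a_i)+u_{j,d}(a_i), && e_{j+1}\le d<n,\\
&[y^d]\,M_j(a_i,y)+v_{j,d}(a_i), && e_j\le d<e_T .
\end{aligned} \tag{2}
$$
This is $Q_j^i(M_j)$ plus a fixed linear function of the message.

In refresh $t$, each node $i$ draws a uniform polynomial of degree less than $e_T$. These $n$ polynomials are the rows of a unique $r_t\in\mathcal P$, which is uniform. Node $i$ sends the single symbol $r_t(a_i,a_{i'})$ to each other node $i'$. Every node can now interpolate its column of $r_t$. It then adds $z_t^{\,j}Q_j^i(r_t)$ to layer $j$, for every $j$ (with $0^0=1$). The effect is
$$M_j\leftarrow M_j+z_t^{\,j}\,r_t ,$$
so the contents keep the form (2).

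Counting symbols gives
$$\alpha=\sum_{j=0}^{T-1}(n-e_{j+1}+e_T-e_j),\qquad B=\alpha(k-e_T)+\sum_{j=0}^{T-1}(e_T-e_j)(e_T-e_{j+1}). \tag{3}$$
Against an $\{\ell,\ell'\}$ eavesdropper we take $e_j=\ell'+\mu j$, with $1\le T\le K$. Then (3) becomes
$$\alpha=n'T,\qquad B=b_T(k'). \tag{4}$$

*Example 1:* Let $n=k=3$, $\ell=1$, $\ell'=0$ and $T=2$, so that $(e_0,e_1,e_2)=(0,1,2)$. Rows are linear and columns are quadratic. In layer 0 a node keeps both row coefficients and the top two column coefficients. In layer 1 it keeps the top coefficient of each. Thus $\alpha=6$. The layers carry $6$ and $2$ message symbols, so $B=8$. With the same bandwidth, periodic refresh stores only $6$.

### B. Reconstruction and Secrecy

*Theorem 2 (Reconstruction):* At any time, any $k$ nodes determine the message.

*Proof:* Fix a layer $j$. For $d\ge e_{j+1}$, the first line of (2) gives $k$ values of the polynomial $[x^d]M_j(x,y)+u_{j,d}(y)$, which has degree less than $k$. Its two summands occupy disjoint sets of degrees, so both are recovered.

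All terms of $M_j$ of $x$-degree at least $e_{j+1}$ are now known. Subtract their contribution from the second line of (2). What remains, for each $d$, is $k$ values of the sum of $v_{j,d}(x)$ and a polynomial of degree less than $e_{j+1}$. This determines $v_{j,d}$. ∎

Secrecy rests on the following interpolation property.

*Lemma 1:* Let $L,S_0,\dots,S_{T-1}$ be disjoint sets of nodes with $|L\cup S_0\cup\dots\cup S_j|\le e_{j+1}$ for every $j$. Suppose also that $|L|\le e_0$ or $S_0=\emptyset$. Then there is an $r\in\mathcal P$ whose rows and columns at $L$ vanish, and for which $Q_j^i(r)$ takes an arbitrarily prescribed value for every $j$ and every $i\in S_j$.

*Proof:* Start from $r=0$, and call the rows and columns at $L$ *settled*. For $j=0,1,\dots,T-1$ in turn, we settle the rows at $S_j$ and then the columns at $S_j$. No step changes a row or column that is already settled.

To settle the row at $i\in S_j$, add $\Lambda(x)g(y)$ to $r$. Here $\Lambda$ has degree less than $n$, equals $1$ at $a_i$, and vanishes at the other $n-1$ points. Choose the coefficients of $g$ in degrees $e_j,\dots,e_T-1$ so that the row takes its prescribed values. At most $e_j$ columns are settled, so the lower $e_j$ coefficients can be chosen to make $g$ vanish at the points of all of them.

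To settle the column at $i\in S_j$, add $g(x)\Lambda(y)$. Now $\Lambda$ equals $1$ at $a_i$ and vanishes at the points of the settled columns. There are fewer than $e_{j+1}\le e_T$ of these, so we may take $\deg\Lambda<e_T$. Choose the coefficients of $g$ in degrees $e_{j+1},\dots,n-1$ so that the column takes its prescribed values. Use the lower $e_{j+1}$ coefficients to make $g$ vanish at the points of the settled rows, of which there are at most $e_{j+1}$. ∎

*Theorem 3 (Information-theoretic Secrecy):* Suppose that the sets $E_t$ and $L_t\subseteq E_t\cap E_{t+1}$ satisfy, for all $t$,

(a) $|E_t\cup\dots\cup E_{t+j-1}|\le e_j$ for $1\le j\le T$;

(b) $|L_t|\le e_0$ or $L_t=E_{t+1}$.

Then the eavesdropper's view is independent of the message. In particular, the code with $e_j=\ell'+\mu j$ is secure against every $\{\ell,\ell'\}$ mobile eavesdropper.

*Proof:* Fix a finite horizon, and take all sets to be empty beyond it and at negative times. The view is a linear function of the message, the initial masks and the $r_t$. It suffices to show that for every message, some value of the masks and the $r_t$ makes the view zero. For then the view is uniform on the image of the randomness, whatever the message.

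Fix a message. We start the system at time $-T$ with all masks zero and choose $r_{-T},r_{-T+1},\dots$ in turn. The masks reached at time $0$ serve as the initial masks.

Consider one coordinate $\phi$ of $Q_0^i$. It belongs to $Q_j^i$ exactly for $j<D$, where $D\le T$ depends on $\phi$. The $D$ corresponding symbols at node $i$ form a vector in $\mathbb F_q^D$, which we call a *track* of depth $D$. Refresh $t$ adds $\phi(r_t)\,\eta_t$ to the track, where $\eta_t=(1,z_t,\dots,z_t^{D-1})$. Any $D$ consecutive vectors $\eta_t$ form a basis of $\mathbb F_q^D$.

Let $\sigma_i(t)$ be the least $\sigma\ge0$ with $i\in E_{t+\sigma}$, or $\infty$ if there is none. We maintain the following invariant:

> At time $t$, every track at node $i$ lies in the span of $\eta_t,\dots,\eta_{t+\sigma_i(t)-1}$.

For a track of depth $D\le\sigma_i(t)$ this is no restriction, so the invariant holds at $t=-T$. For $i\in E_t$ it says that $W_i^t=0$.

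Assume the invariant at time $t$, and let $S_j=\{i\notin L_t:\sigma_i(t+1)=j\}$ for $0\le j<T$. If $i\in S_j$ then $\sigma_i(t)\le j+1$, so each track at $i$ lies in the span of $\eta_t,\dots,\eta_{t+j}$. Only the tracks of depth $D>j$ need attention, and these correspond to the coordinates of $Q_j^i$. For each of them, prescribe $\phi(r_t)$ so as to cancel the component along $\eta_t$.

We have $L_t\cup S_0\cup\dots\cup S_j=E_{t+1}\cup\dots\cup E_{t+j+1}$. Hence (a) and (b) allow us to apply Lemma 1. It gives an $r_t$ that meets all the prescriptions and has zero rows and columns at $L_t$. The nodes of $L_t$ therefore see only zeros during the refresh, and their contents remain zero. All remaining nodes have $\sigma_i(t+1)\ge T$. So the invariant holds at time $t+1$, and the whole view is zero.

Finally, an $\{\ell,\ell'\}$ eavesdropper enters at most $\mu$ new nodes per epoch. She therefore visits at most $\ell+(j-1)\mu=\ell'+\mu j$ nodes in $j$ consecutive times, and $|L_t|=\ell'$. Thus (a) and (b) hold. ∎

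## IV. AN UPPER BOUND FOR ALL $[n,k]$, $\{\ell,\ell'\}$

*Theorem 4 (Upper Bound):* Every system that is secure against an $\{\ell,\ell'\}$ mobile eavesdropper satisfies, for every real $m$ with $\mu\le m\le\mu K$,
$$B\le(k'-m)\,\alpha+\beta\max_{0\le T\le K}b_T(m). \tag{5}$$

The proof follows the three steps of Section II.

### A. The Entropy Created by the Refresh

Consider refreshes $0,\dots,N-1$. Let $V_i^t$ consist of $W_i^t$, the randomness of node $i$ in refresh $t$, and the packets it receives in that refresh. It determines $W_i^{t+1}$ and the packets that $i$ sends. A set in the subscript denotes a tuple, and $V_A=(V_A^0,\dots,V_A^{N-1})$.

Fix a set $L$ of $\ell'$ nodes, with complement $L^c$. Put $Z=V_L$ and $Z_t=(W_L^0,V_L^0,\dots,V_L^{t-1})$.

Order the packets in time. For a packet $\pi$ sent from $L^c$ to $L$, let $\epsilon(\pi)$ be its entropy conditioned on everything that $L$ has seen before it. For $i\in L^c$, let $\lambda_i$ be the sum of $\epsilon(\pi)$ over the packets from $i$ to $L$. For any node $i$, let $\rho_i$ be the total entropy of its private randomness in the $N$ refreshes. For $i\in L^c$ put $\gamma_i=\rho_i-\lambda_i$. We write $\rho(A)$, $\lambda(A)$ and $\gamma(A)$ for sums over $A$. By the chain rule,
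$$H(Z\mid W_L^0)=\rho(L)+\lambda(L^c). \tag{6}$$
For $A\subseteq L^c$, let $\Gamma(A)$ be the total length of the packets sent to $A$ from outside $A\cup L$.

*Lemma 2:* For every $A\subseteq L^c$,
$$\sum_{t=0}^{N-1}H(V_A^t\mid W_A^t,Z)\le\gamma(A)+\Gamma(A)+n\alpha. \tag{7}$$
Moreover, $H(V_{L^c}\mid Z,\mathcal U)\ge\gamma(L^c)-n\alpha$.

*Proof:* Since $V_A^t$ determines $W_A^{t+1}$,
$$
\begin{aligned}
H(V_A^t\mid W_A^t,Z)&=H(V_A^t,Z\mid W_A^t,Z_t)-H(Z\mid W_A^t,Z_t)\\
&\le H(V_A^t,V_L^t\mid W_A^t,Z_t)+H(Z\mid W_A^{t+1},Z_{t+1})-H(Z\mid W_A^t,Z_t).
\end{aligned}
$$
Sum over $t$. The last two terms telescope to $-H(Z\mid W_A^0,W_L^0)$. By (6), this is at most $n\alpha-\rho(L)-\lambda(L^c)$.

To bound the first term, reveal the randomness of $A\cup L$ and then, in order, the packets that this set receives. A packet sent from within $A\cup L$ is determined by what has been revealed. A packet from outside costs at most its length if it goes to $A$, and at most $\epsilon(\pi)$ if it goes to $L$. The first terms therefore sum to at most $\rho(A\cup L)+\Gamma(A)+\lambda(L^c\setminus A)$. This proves (7).

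For the second claim, the views of all $n$ nodes contain all the private randomness, which is independent of $\mathcal U$. Their entropy given $\mathcal U$ is thus at least $\rho(L)+\rho(L^c)$. Subtract $H(Z\mid\mathcal U)$, which by (6) is at most $n\alpha+\rho(L)+\lambda(L^c)$. ∎

Now choose $L$ uniformly at random, and let $A$ be a uniformly random $b$-subset of $L^c$. Define
$$h_N(b)=\frac1N\,\mathbb E\big[H(V_A\mid Z,\mathcal U)-\gamma(A)\big],\qquad b=0,\dots,n'.$$
By submodularity of entropy, $h_N$ is concave, and $h_N(0)=0$. The set $A$ has $b(n'-b)$ incoming links from outside $A\cup L$. By symmetry,
$$\mathbb E\,\Gamma(A)\le N\beta\, b(n'-b). \tag{8}$$
The chain rule gives $H(V_A\mid Z,\mathcal U)\le n\alpha+\sum_tH(V_A^t\mid W_A^t,Z)$. Lemma 2 therefore yields
$$h_N(b)\le\beta b(n'-b)+2n\alpha/N,\qquad h_N(n')\ge-n\alpha/N .$$
Together with concavity, this shows that the functions $h_N$ are uniformly bounded. Let $N\to\infty$ along a subsequence on which they converge. The limit $h$ is concave and satisfies
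$$h(0)=h(n')=0,\qquad 0\le h(b)\le\beta\,b(n'-b). \tag{9}$$

### B. A Sweep through $m$ Nodes

*Lemma 3:* Let $m=J\mu$ with $1\le J\le K$, and let $i_j=\mu\min(j,J-j)$. Then
$$B\le(k'-m)\alpha+\sum_{j=1}^{J-1}\Big[\beta\,i_j(n'-i_j)+h(m-i_j)-h(m)\Big]. \tag{10}$$

*Proof:* Fix $L$ and disjoint groups $G_1,\dots,G_J\subseteq L^c$ of size $\mu$, with union $X$.

We first bound the information about $\mathcal U$ that is lost when a set $A\subseteq X$ is read one epoch earlier or later. For $0\le\theta<N$, define the nonnegative quantities
$$
\begin{aligned}
\Delta^-_\theta(A)&=H(V_A^\theta\mid W_A^\theta,Z)-H(V_A^\theta\mid W_A^\theta,V_A^{<\theta},V_{X\setminus A},Z,\mathcal U),\\
\Delta^+_\theta(A)&=H(V_A^\theta\mid W_A^{\theta+1},Z)-H(V_A^\theta\mid W_A^{\theta+1},V_A^{>\theta},V_{X\setminus A},Z,\mathcal U).
\end{aligned}
$$
Let $Y$ be any function of $V_{X\setminus A}$. Since $V_A^\theta$ determines both $W_A^\theta$ and $W_A^{\theta+1}$,
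$$
\begin{aligned}
I(\mathcal U;W_A^{\theta+1},Y\mid Z)-I(\mathcal U;W_A^{\theta},Y\mid Z)&\le I(\mathcal U;V_A^\theta\mid W_A^\theta,Y,Z)\le\Delta_\theta^-(A),\\
I(\mathcal U;W_A^{\theta},Y\mid Z)-I(\mathcal U;W_A^{\theta+1},Y\mid Z)&\le I(\mathcal U;V_A^\theta\mid W_A^{\theta+1},Y,Z)\le\Delta_\theta^+(A).
\end{aligned} \tag{11}
$$

Next we sum these losses over $\theta$. The first terms of $\Delta^-_\theta$ are bounded by (7). The sum of the first terms of $\Delta_\theta^+$ exceeds theirs by $H(W_A^0\mid Z)-H(W_A^N\mid Z)\le n\alpha$. By the chain rule, taken forwards and backwards in time respectively, the subtracted terms sum to
$$H(V_A\mid W_A^0,V_{X\setminus A},Z,\mathcal U)\quad\text{and}\quad H(V_A\mid W_A^N,V_{X\setminus A},Z,\mathcal U).$$
Each of these is at least $H(V_A\mid V_{X\setminus A},Z,\mathcal U)-n\alpha$. For either sign, then,
$$\sum_{\theta=0}^{N-1}\Delta^\pm_\theta(A)\le\Gamma(A)+\gamma(A)+H(V_{X\setminus A}\mid Z,\mathcal U)-H(V_X\mid Z,\mathcal U)+3n\alpha. \tag{12}$$

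We now describe the sweep. Fix $0\le t\le N-J$ and put $j_0=\lceil J/2\rceil$. By secrecy, $Z$ is independent of $\mathcal U$. The nodes of $L\cup X$, together with any $k'-m$ others, reconstruct the message. Hence
$$I(\mathcal U;W_X^{t+j_0}\mid Z)\ge B-(k'-m)\alpha. \tag{13}$$
On the other hand, the eavesdropper can stay in $L$ throughout and read each $G_j$ at time $t+j$. Hence
$$I(\mathcal U;W_{G_1}^{t+1},\dots,W_{G_J}^{t+J}\mid Z)=0. \tag{14}$$
We pass from the tuple in (13) to the tuple in (14) in $J-1$ moves:

- For $j=j_0-1,\dots,1$, move $A_j=G_1\cup\dots\cup G_j$ back from time $t+j+1$ to time $t+j$.
- For $j=j_0,\dots,J-1$, move $A_j=G_{j+1}\cup\dots\cup G_J$ forward from time $t+j$ to time $t+j+1$.

In both cases $|A_j|=i_j$, and the rest of the tuple is a function of $V_{X\setminus A_j}$. By (11),
$$B-(k'-m)\alpha\le\sum_{j<j_0}\Delta^-_{t+j}(A_j)+\sum_{j\ge j_0}\Delta^+_{t+j}(A_j).$$
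Sum this over $t$. Since the $\Delta^\pm_\theta$ are nonnegative, the sums on the right may be extended to all $\theta$ and bounded by (12). Average over uniformly random $L,G_1,\dots,G_J$, using (8) and $\gamma(A)=\gamma(X)-\gamma(X\setminus A)$. Dividing by $N$ and letting $N\to\infty$ along the subsequence gives (10). ∎

### C. Maximizing over the Refresh

*Proof of Theorem 4:* For $m=\mu$, Lemma 3 gives $B\le(k'-\mu)\alpha$, which implies (5) because $b_0=0$. Otherwise, choose $1\le J<K$ with $J\mu\le m\le(J+1)\mu$. We combine the bounds (10) for $J\mu$ and $(J+1)\mu$.

Define $w$ by $h(J\mu)=\beta w(n'-J\mu)$. By (9), $0\le w\le J\mu$. Put
$$g_w(b)=\min(b,w)\,(n'-b).$$
Since $h$ is concave and $h(n')=0$, the ratio $h(b)/(n'-b)$ is nondecreasing on $b<n'$. Together with (9), this gives
$$h(b)\le\beta g_w(b)\ \text{ for } b\le J\mu,\qquad h(b)\ge\beta g_w(b)\ \text{ for } b\ge J\mu .$$
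In both instances of (10), $h$ appears with a plus sign only at arguments at most $J\mu$, and with a minus sign only at arguments at least $J\mu$. So we may replace $h$ by $\beta g_w$. For $s\in\{J\mu,(J+1)\mu\}$ we obtain $B\le(k'-s)\alpha+\beta F_s(w)$, where
$$F_s(w)=\sum_{j=1}^{s/\mu-1}\Big[i_j(n'-i_j)+g_w(s-i_j)-g_w(s)\Big],\qquad i_j=\min(\mu j,\,s-\mu j).$$
Take the convex combination of these two bounds in which $s$ has mean $m$. It remains to maximize the corresponding combination of the $F_s(w)$ over $w\in[0,J\mu]$.

Both functions $F_s$ are affine in $w$ between consecutive multiples of $\mu$. For $w\le\mu\lceil J/2\rceil$ we have $s-i_j\ge w$, and so $g_w(s-i_j)-g_w(s)=i_jw$. Thus both functions are nondecreasing in that range. The maximum is therefore attained at some $w=\mu T$ with $\lceil J/2\rceil\le T\le J$.

For such a $w$, every $i_j\le w$, so $i_j(n'-i_j)=g_w(i_j)$. Hence
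$$
\begin{aligned}
F_s(\mu T)&=2\sum_{j=1}^{s/\mu-1}g_w(\mu j)-\Big(\frac s\mu-1\Big)g_w(s)\\
&=\Big(\frac s\mu-1\Big)n'w-2\sum_{j=1}^{T-1}\mu(T-j)(n'-\mu j)\\
&=n'T(s-\mu T)+\mu^2\,\frac{T^3-T}{3}\;=\;b_T(s).
\end{aligned}
$$
The second line uses $g_w(b)=w(n'-b)-\max(w-b,0)(n'-b)$. Since $b_T$ is affine in its argument, the convex combination equals $b_T(m)$. ∎

### D. The Bounds Meet

*Proof of Theorem 1:* The corner points are achieved by (4) and Theorems 2 and 3. The rest of the curve follows by striping with two codes side by side, or by leaving resources unused.

For the converse, put
$$m_T=\mu(2T+1)-\frac{\mu^2T(T+1)}{n'},\qquad\text{so that}\qquad b_{T+1}(m)-b_T(m)=n'(m-m_T).$$
We have $m_0=\mu$, and $m_T-m_{T-1}=2\mu(1-\mu T/n')\ge0$ for $1\le T\le K$. Since $\mu K=k'\le n'$, we also have
$$m_{K-1}-k'=\mu(K-1)(1-k'/n')\ge0 .$$
So $T^*$ is the least $T$ with $m_T\ge k'$.

Let $T<T^*$ and apply Theorem 4 with $m=m_T\in[\mu,k')$. The maximum in (5) is attained at both $T$ and $T+1$. Because $b_T(k')=b_T(m)+n'T(k'-m)$ for all $T$ and $m$, the bound is the line through corner points $T$ and $T+1$. Finally, $m=k'$ gives $B\le\beta\,b_{T^*}(k')$. ∎

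*Proof of Corollary 1:* A classical eavesdropper can act as an $\{\ell,\ell'\}$ eavesdropper for any $\ell'<\ell$. All the upper bounds therefore apply to her.

For achievability, take $e_0=\ell-1$ and $e_j=j\ell$ for $j\ge1$, with $T\ell\le k$. Condition (a) of Theorem 3 is immediate. Condition (b) holds because $|L_t|=\ell$ forces $L_t=E_{t+1}$. By (3), the code has
$$\alpha=nT-(\ell-1),\qquad B=b_T(k)-(\ell-1)(k-\ell),$$
where $b_T$ is taken with $\ell'=0$. Comparing with Theorem 1 for $\ell'=0$ proves part 3.

For $T=1$ the code has $\alpha=n-\ell+1$ and $B=(k-\ell)\alpha$. This is the first nonzero corner of Theorem 1 for $\ell'=\ell-1$. Beyond that corner, the slope of the capacity drops from $k-\ell$ to $\max(k'-m_1,0)$, where $m_1=3-2/n'\ge2$. This proves part 2. When $k=\ell+1$ we have $k'=2$, so the slope drops to zero. This proves part 1. ∎

## V. DISCUSSION

Repair against failures and refresh against exposure both trade storage for bandwidth along a piecewise linear curve. For refresh, explicit linear codes attain the whole curve. Interaction, nonlinear maps and moving data between nodes give no gain. The improvement over periodic refresh comes from using each node's knowledge of the randomness it sends, in addition to the randomness it receives. It is substantial when $k$ is close to $n$. When $n$ is much larger than $k$ it is of lower order, and Theorem 4 then shows that periodic refresh is nearly optimal.

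Three questions are not settled here.

First, suppose that $\mu$ does not divide $k-\ell$. Theorems 2–4 still hold, and they determine each segment of the curve with $T<K$ and $m_T\le\mu K$. The high-storage end remains open.

Second, in the classical model with $\ell\ge2$ and $k>\ell+1$, Corollary 1 gives the exact capacity only for $\alpha\le(n-\ell+1)\beta$. For larger storage, part 3 leaves an additive gap.

Third, $\beta$ pays for secrecy alone. Our upper bound also applies to systems that tolerate failures, since a run without failures is always possible. In our codes any $k$ nodes determine every other node linearly, so a lost node can be rebuilt by a secure linear computation, as in [19]. We have not counted that traffic. The joint tradeoff when failures are as frequent as intrusions is open, as is the capacity against an active mobile adversary.

## REFERENCES

[1] N. B. Shah, K. V. Rashmi and P. V. Kumar, "Information-theoretically secure regenerating codes for distributed storage," arXiv:1107.5279, 2011.

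[2] A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright and K. Ramchandran, "Network coding for distributed storage systems," *IEEE Trans. Inf. Theory*, vol. 56, no. 9, 2010.

[3] S. Pawar, S. El Rouayheb and K. Ramchandran, "Securing dynamic distributed storage systems against eavesdropping and adversarial attacks," *IEEE Trans. Inf. Theory*, vol. 57, no. 10, 2011.

[4] K. V. Rashmi, N. B. Shah and P. V. Kumar, "Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction," *IEEE Trans. Inf. Theory*, vol. 57, no. 8, 2011.

[5] A. S. Rawat, O. O. Koyluoglu, N. Silberstein and S. Vishwanath, "Optimal locally repairable and secure codes for distributed storage systems," arXiv:1210.6954, 2012.

[6] S. Goparaju, S. El Rouayheb, R. Calderbank and H. V. Poor, "Data secrecy in distributed storage systems under exact repair," arXiv:1304.3156, 2013.

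[7] R. Tandon, S. Amuru, T. C. Clancy and R. M. Buehrer, "Towards optimal secure distributed storage systems with exact repair," arXiv:1310.0054, 2013.

[8] S. Shao, T. Liu, C. Tian and C. Shen, "On the tradeoff region of secure exact-repair regenerating codes," arXiv:1701.03023, 2017.

[9] A. Elmahdy, M. Kleckler and S. Mohajer, "Secure determinant codes for distributed storage systems," arXiv:2201.00313, 2022.

[10] C. Tian, "Exact storage–repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes," arXiv:2611.40189, 2026.

[11] "Exact storage–repair-bandwidth tradeoff for linear exact-repair regenerating codes," arXiv:2612.41270.

[12] R. Ostrovsky and M. Yung, "How to withstand mobile virus attacks," in *Proc. PODC*, 1991.

[13] A. Herzberg, S. Jarecki, H. Krawczyk and M. Yung, "Proactive secret sharing or: How to cope with perpetual leakage," in *Proc. CRYPTO*, 1995.

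[14] M. Franklin and M. Yung, "Communication complexity of secure computation," in *Proc. STOC*, 1992.

[15] I. Damgård and J. B. Nielsen, "Scalable and unconditionally secure multiparty computation," in *Proc. CRYPTO*, 2007.

[16] J. Baron, K. El Defrawy, J. Lampkins and R. Ostrovsky, "How to withstand mobile virus attacks, revisited," in *Proc. PODC*, 2014.

[17] M. Ben-Or, S. Goldwasser and A. Wigderson, "Completeness theorems for non-cryptographic fault-tolerant distributed computation," in *Proc. STOC*, 1988.

[18] I. Csiszár and P. Narayan, "Secrecy capacities for multiple terminals," *IEEE Trans. Inf. Theory*, vol. 50, no. 12, 2004.

[19] W. Huang and J. Bruck, "Generic secure repair for distributed storage," arXiv preprint, 2017.
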